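\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=$(\roman*)$}

\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Fitt}{\operatorname{Fitt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HT}{\operatorname{ht}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ehk}{e_{\mathrm{HK}}}
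\newcommand{\Ts}{T_\sharp}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Situ}[Thm]{Situation}
\newtheorem{Exam}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Step}{Step}

\title[Uniform second-order bounds]{Uniform second-order bounds in excellent $\bF_p$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lyu and Meng proved that the limits defining the Hilbert--Kunz multiplicity and the $F$-signature are uniform on the spectrum of an excellent $\bF_p$-algebra, with error $O(p^{-e})$. We show that this error is $\beta p^{-e}+O(p^{-2e})$, where $\beta$ is a bounded function and the implied constant does not depend on the point. For the $F$-signature nothing is assumed about the singularities, and excellence is weakened to the condition that all prime quotients are J-0. For the Hilbert--Kunz multiplicity the ring is locally equidimensional and regular in codimension one. We also treat pairs with real coefficients. On an excellent normal $\bQ$-Gorenstein ring both limits converge uniformly at the rate $p^{-2e}$, which is optimal.
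\end{abstract}
\maketitle

Throughout, $p$ is a prime, $e\geq1$, and $q=p^e$. Rings called $R$ or $T$ are Noetherian $\bF_p$-algebras, and $\fm$ is the maximal ideal of the local ring at hand. We write $F^e_*$ and $F^*$ for restriction and extension of scalars along Frobenius. For a map $\varphi$ defined on $F^e_*M$ we abbreviate $\varphi(F^e_*x)$ to $\varphi(x)$. A domain is \emph{J-0} if its regular locus contains a nonempty open set. The \emph{dimension} of a prime ideal is that of the quotient by it. A local ring is \emph{unmixed} if all its associated primes have the same dimension. For a sequence $w$ in $T$ we put $\Omega_{T/w}=\Omega_{T/\bF_p}/(dw)$.

\section{Introduction}

\subsection{The subject}
For a local ring $T$ of dimension $n$, put
\[
\lambda_e(T)=q^{-n}\,l(T/\fm^{[q]}),\qquad s_e(T)=q^{-n}\,l(T/I_e),
\]
where $I_e$ is the $e$th splitting ideal (\S\ref{ss:split}). These sequences converge to the Hilbert--Kunz multiplicity $\ehk(T)$ \cite{Mon} and the $F$-signature $s(T)$ \cite{Tuc}. Their convergence has been studied in two ways.

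One way is to vary the point. Extending work of Smirnov \cite{Smi} and Polstra \cite{Pol}, Lyu and Meng \cite[Theorem 5.4.4 and Proposition 6.2.4]{LM} proved that for an excellent ring $R$ there is a constant $C$ with
\begin{equation}\label{eq:LM}
|\lambda_e(R_P)-\ehk(R_P)|\leq C/q,\qquad |s_e(R_P)-s(R_P)|\leq C/q
\end{equation}
for all $P\in\Spec(R)$ and all $e$. They did the same for pairs and triples, and deduced semi-continuity. Their precise hypothesis is J-2 together with a condition on formal fibers.

The other way is to fix the local ring and look for a second term. Huneke, McDermott and Monsky \cite{HMM} proved that $\lambda_e(T)=\ehk(T)+\beta/q+O(q^{-2})$ if $T$ is excellent and normal with perfect residue field. Regularity in codimension one suffices, see \cite{CK}, and Kurano \cite{Kur} showed that $\beta=0$ in the $\bQ$-Gorenstein case. Polstra and Tucker asked whether $s_e(T)$ has such an expansion \cite[Question 7.4]{PT}. Special cases, including rings that are $\bQ$-Gorenstein on the punctured spectrum, are recorded in \cite{CD}. Smirnov and Tucker \cite{ST} obtained the expansion for the dual $F$-signature.

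We prove two-term expansions that are uniform in the sense of \eqref{eq:LM}. Neither $F$-finiteness nor finite Krull dimension is assumed.

\subsection{Summary of results}
The three theorems below are proved in \S\ref{sec:unif}.

\begin{Thm}\label{thm:s}
Assume that $R/\fp$ is J-0 for every prime $\fp$ of $R$. There are a constant $C$ and a bounded function $\beta_s:\Spec(R)\to\bR$ such that, for all $P$ and $e$,
\[
\left|s_e(R_P)-s(R_P)-\frac{\beta_s(P)}{q}\right|\leq\frac{C}{q^2}.
\]
\end{Thm}

This has a weaker hypothesis and a stronger conclusion than the second half of \eqref{eq:LM}. Applied to a completion, it answers the question of Polstra and Tucker for every Noetherian local $\bF_p$-algebra.

\begin{Thm}\label{thm:HK}
Assume that $R$ is excellent, locally equidimensional, and $(R_1)$. There are a constant $C$ and a bounded function $\beta_{\mathrm{HK}}:\Spec(R)\to\bR$ such that, for all $P$ and $e$,
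\[
\left|\lambda_e(R_P)-\ehk(R_P)-\frac{\beta_{\mathrm{HK}}(P)}{q}\right|\leq\frac{C}{q^2}.
\]
\end{Thm}

For a pair, rounding the divisor produces an oscillation of order $1/q$, already over a DVR. The next theorem says that there is no other oscillation of this order.

\begin{Thm}\label{thm:pairs}
Assume that $R$ is excellent and normal. Let $\Delta$ be an effective $\bR$-Weil divisor and $\Delta_e=\lceil(q-1)\Delta\rceil$. There are a constant $C$ and a bounded function $\beta_\Delta:\Spec(R)\to\bR$ such that, for all $P$ and $e$,
\[
\left|s_e(R_P,\Delta)-s(R_P,\Delta_e/q)-\frac{\beta_\Delta(P)}{q}\right|\leq\frac{C}{q^2}.
\]
\end{Thm}

If $R$ is excellent, normal and $\bQ$-Gorenstein, then \eqref{eq:LM} holds with $C/q^2$ in place of $C/q$ (Corollary \ref{cor:QGor}). The second coefficients also refine the semi-continuity theorems (Corollary \ref{cor:semi}).

Examples in \S\ref{ss:examples} show that the exponent $2$ is optimal, that there is no third coefficient, and that neither the J-0 condition nor $(R_1)$ can be omitted. They also show that the inequality for arbitrary ideals $I\subseteq J$, from which \cite{LM} deduces \eqref{eq:LM}, has no second-order version. So a different route is needed.

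\subsection{The strategy}
The bound \eqref{eq:LM} comes from one generically \'etale Noether normalization at each point. We use two, whose ramification loci $V(b_1)$ and $V(b_2)$ meet in codimension two. In \S\ref{sec:local} we prove a two-term expansion whose error is controlled by Koszul homology on $b_1,b_2$. This is a quantitative form of the computations with divisor classes in \cite{HMM,Kur}. The constant does not depend on the dimension.

In \S\ref{sec:slices} we find the normalizations uniformly. We cut $R$ transversally to $V(\fp)$ at each point and take a limit of the slices. The limit is a cataproduct in the sense of Schoutens \cite{Sch}. Our data are determined to finite order, as discriminants are in \cite{PS}, so they can be chosen in the limit and carried back.

Two more inputs are needed for the $F$-signature. If $s(R_\fp)>0$, we bound the Koszul homology using a finitely generated divisorial algebra; the appendix proves the finite generation that we need. If $s(R_\fp)=0$, the second coefficient lives on the quotient by the splitting prime, where a first-order estimate suffices.

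\subsection{Further directions}
We do not treat triples $(R,\Delta,\mathfrak a^t)$, or Hilbert--Kunz functions of rings that are singular in codimension one. Our constants come from a compactness argument and are not effective.

\section{Preliminaries}

\subsection{Splitting ideals}\label{ss:split}
Let $T$ be local. Let $D=0$, or let $T$ be normal and $D$ an effective Weil divisor. The ideal $I_e^D$ consists of those $x\in T$ for which $T\to F^e_*T(D)$, $1\mapsto F^e_*x$, is not pure. We put $I_e=I_e^0$ and $s_e(T,\Delta)=q^{-\dim T}l(T/I_e^{\Delta_e})$. The limit of the latter is $s(T,\Delta)$. See \cite[\S5.2, \S6.3, \S A.2]{LM} for these notions. The following facts are standard.

\begin{Fact}\label{fact:ideals}
Let $T$ be $F$-finite. Then $x\in I_e^D$ if and only if $\varphi(x)\in\fm$ for all $\varphi\in\Hom_T(F^e_*T(D),T)$. Consequently $\fm^{[q]}\subseteq I_e^D$ and $(I_e^D)^{[p]}\subseteq I_{e+1}^{pD}$, and every $T$-linear map $F_*T\to T$ sends $I_{e+1}^{pD}$ into $I_e^D$. If $D\leq D'$ and $g\in T(D-D')$, then $gI_e^{D'}\subseteq I_e^D\subseteq I_e^{D'}$.
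\end{Fact}

\begin{Fact}\label{fact:flat}
Let $T\to T'$ be flat and local. If the closed fiber is regular, then $\lambda_e(T)=\lambda_e(T')$. If $\fm T'$ is the maximal ideal, then $I_e(T')=I_e(T)T'$, and likewise for $I_e^D$ when both rings are normal. Indeed, the injective hull of the residue field and annihilators of elements commute with such a base change.
\end{Fact}

\begin{Fact}[\cite{AL,AE}]\label{fact:prime}
An $F$-finite local ring $T$ is strongly $F$-regular if and only if $s(T)>0$, and it is then normal and Cohen--Macaulay. Suppose that $T$ is complete and $F$-pure with perfect residue field. The $I_e$ decrease, and their intersection $\fq$ is a prime, the \emph{splitting prime}. It is the largest proper ideal preserved by all maps $F^e_*T\to T$. In particular it contains all minimal primes, and if it is minimal then $T$ is strongly $F$-regular. Free summands of $F^e_*T$ give free summands of $F^e_*(T/\fq)$, so $l(T/I_e)\leq q^{\dim T/\fq}$.
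\end{Fact}

\subsection{Koszul homology on two elements}
Let $T$ be local and $\fb=(b_1,b_2)\subseteq\fm$. For a module $X$ of finite length, put
\[
\eta(X)=l(H_1(b_1,b_2;X))=l(X/\fb X)+l(0:_X\fb).
\]
The equality holds because the Koszul complex on $X$ has Euler characteristic zero.

\begin{Lem}\label{lem:eta}
For modules of finite length the following hold.
\begin{enumerate}
\item A submodule or quotient of $X$ killed by $b_1^j$ and $b_2^{j'}$ has length at most $jj'\eta(X)$.
\item $\eta(\operatorname{coker}(X'\to X))\leq\eta(X)+\eta(X')$.
\item If $b_1^j$ and $b_2^j$ kill the homology of a complex $0\to X_2\to X_1\to X_0\to0$, then $|l(X_0)-l(X_1)+l(X_2)|\leq2j^2\sum_i\eta(X_i)$.
\end{enumerate}
\end{Lem}
\begin{proof}
For (i), filter $T/(b_1^j,b_2^{j'})$ by $jj'$ quotients of $T/\fb$, and apply $\Hom_T(-,X)$ or $-\otimes X$. For (ii), let $Y$ be the image of $X'$. The long exact sequence gives $\eta(X/Y)\leq\eta(X)+l(Y/\fb Y)$, and $l(Y/\fb Y)\leq\eta(X')$. In (iii), the homology modules are a submodule of $X_2$, a submodule of $\operatorname{coker}(X_2\to X_1)$, and a quotient of $X_0$.
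\end{proof}

\section{A local estimate}\label{sec:local}

\subsection{Two normalizations}
\begin{Situ}\label{situ}
Let $T$ be a complete unmixed local ring of dimension $n\geq2$ with perfect residue field $k$. Let $z=(z_1,\ldots,z_{n-1})$ and $x_1,x_2,b_1,b_2$ be elements of $\fm$. For $i=1,2$, assume that $(z,x_i)$ is a system of parameters and $b_i\in\Fitt_0(\Omega_{T/z,x_i})$. Assume that $\dim T/\fb\leq n-2$ for $\fb=(b_1,b_2)$, and that $\fm/(z)$ is generated by $\nu$ elements. Put $\Omega=\Omega_{T/z}$.
\end{Situ}

In this section, the word \emph{bounded} and the symbol $O$ refer to constants depending only on $p$ and $\nu$. The next lemma is a version of \cite[Lemma 6.5]{HH}.

\begin{Lem}\label{lem:different}
The ring $T$ is reduced, and regular off $V(\fb)$. For $w=(z,x_i)$, the monomials $w^\alpha$ with $\alpha\in[0,p)^n$ are linearly independent over $T^p$, and $b_i^pT\subseteq\bigoplus_\alpha T^pw^\alpha$.
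\end{Lem}
\begin{proof}
The element $b_i$ is a nonzerodivisor. Thus $T$ is torsion-free and generically \'etale over $A=k[[w]]$. This gives reducedness and independence.

Let $\fd$ be the kernel of $T\otimes_AT\to T$. Since $\Fitt_0(\fd)$ kills $\fd$ and maps onto $\Fitt_0(\Omega_{T/w})$, we can lift $b_i$ to an element $\epsilon=\sum a_j\otimes a_j'$ that kills $\fd$. Over $\Frac(A)$, the element $\epsilon$ is $b_i$ times the diagonal idempotent, so $\epsilon^p$ is $b_i^p$ times that idempotent. Hence, for $u\in T$,
\[
b_i^pu=\sum_j a_j^p\Tr(a_j'^pu)\in T^p[A]=T^p[w].
\]
In particular $F_*T$ is free off $V(b_i)$, and $T$ is regular there by Kunz's theorem.
\end{proof}

Call a map of modules an \emph{$i$-isogeny} if a bounded power of $b_i$ kills its kernel and cokernel. Equivalently, there is a map in the opposite direction such that both composites are multiplication by a bounded power of $b_i$. The property is preserved by tensor products, $F^*$ and $\Sym^p$. Call $M$ \emph{admissible of rank $\rho$} if it has $O(\rho)$ generators and there is an $i$-isogeny $T^\rho\to M$ for each $i=1,2$.

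By Lemma \ref{lem:different}, $F_*T$ is admissible of rank $p^n$; it has at most $p^{n-1+\nu}$ generators. The module $\Omega$ is admissible of rank $1$, by the maps $1\mapsto dx_i$. A bounded number of applications of $\otimes$ and $F^*$ preserves admissibility.

\begin{Lem}\label{lem:small}
If $M$ is admissible of rank $\rho$ and $l(B)<\infty$, then $\eta(M\otimes B)=O(\rho\,\eta(B))$.
\end{Lem}
\begin{proof}
Choose a surjection $\theta:T^\mu\to M$ with $\mu=O(\rho)$. For a bounded $j$, multiplication by $b_i^j$ on $M$ factors through a free module. So there are maps $\sigma_i:M\to T^\mu$ with $\theta\sigma_i=b_i^j$. Let $M_0$ be the quotient of $T^\mu$ by the images of the two maps $b_i^j-\sigma_i\theta$. Then $\eta(M_0\otimes B)\leq3\mu\eta(B)$ by Lemma \ref{lem:eta}(ii). The kernel of the surjection $M_0\otimes B\to M\otimes B$ is killed by $b_1^j$ and $b_2^j$, so its length is at most $3j^2\mu\eta(B)$. Apply Lemma \ref{lem:eta}(ii) again.
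\end{proof}

\begin{Lem}\label{lem:calculus}
Let $l(B)<\infty$. For admissible $M$ of rank $\rho$, put $\delta_B(M)=l(M\otimes B)/\rho-l(B)$. The following hold up to an error $O(\eta(B))$.
\begin{enumerate}
\item $\delta_B(M\otimes M')=\delta_B(M)+\delta_B(M')$.
\item $\delta_B(F^*\Omega)=p\,\delta_B(\Omega)$.
\item $\delta_B(F^*F_*T)=\frac{p-1}{2}\,\delta_B(\Omega)$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) Take a $1$-isogeny $T^\rho\to M$ and a $2$-isogeny $T^{\rho'}\to M'$. Their tensor product is a complex
\[
0\to T^{\rho\rho'}\to M^{\rho'}\oplus M'^{\rho}\to M\otimes M'\to0
\]
on which bounded powers of $b_1$ and $b_2$ are null-homotopic. Tensor with $B$ and use Lemmas \ref{lem:eta}(iii) and \ref{lem:small}.

(ii) The natural maps $F^*\Omega\to\Sym^p\Omega\leftarrow\Omega^{\otimes p}$ are $i$-isogenies of admissible modules for both $i$. By the same two lemmas they change $\delta_B$ by $O(\eta(B))$. Now use (i).

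(iii) Identify $F^*F_*T$ with $\cB=T\otimes_{T^p}T$, a $T$-algebra through the left factor. Put $\zeta_j=1\otimes z_j-z_j\otimes1$ and $\xi_i=1\otimes x_i-x_i\otimes1$. By Lemma \ref{lem:different}, the ring map
\[
\cB_i:=T\otimes_{T^p}T^p[z,x_i]=T[\zeta,\xi_i]/(\zeta_1^p,\ldots,\zeta_{n-1}^p,\xi_i^p)\longrightarrow\cB
\]
admits a $\cB_i$-linear map in the opposite direction, with both composites equal to $b_i^p$. So $\cP=\cB/(\zeta)$ is admissible of rank $p$. Put $Y=\cP\otimes B$.

Order the $p^{n-1}$ monomials $\zeta^\alpha$ with $\alpha\in[0,p)^{n-1}$ compatibly with degree. Filter $\cB\otimes B$ by the submodules $\sum_{\alpha'\geq\alpha}\zeta^{\alpha'}(\cB\otimes B)$. Multiplication by $\zeta^\alpha$ maps $Y$ onto the $\alpha$th factor. The corresponding map for $\cB_i$ is bijective, so the kernel is killed by $b_i^p$. This holds for both $i$, and therefore
\begin{equation}\label{eq:zeta}
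l(\cB\otimes B)=p^{n-1}\bigl(l(Y)+O(\eta(B))\bigr).
\end{equation}

Let $\fd$ be the kernel of $\cP\to T$. Then $\fd/\fd^2=\Omega$, $\fd^{\nu p}=0$, and $b_i^p\fd\subseteq\xi_i\cP$. Consider the surjections
\[
\gamma_j:\Omega^{\otimes j}\otimes B\to\fd^jY/\fd^{j+1}Y,\qquad 0\leq j<\nu p.
\]
After multiplication by $b_i^j$, every element of the source has the form $(dx_i)^{\otimes j}\otimes u$, which maps to $\xi_i^j\otimes u$. For $j\geq p$ the target is thus killed by both $b_i^j$, and has length $O(\eta(B))$.

Let $j<p$ and suppose $\xi_i^j\otimes u\in\fd^{j+1}Y$. Then $b_i^{p(j+1)}\xi_i^j\otimes u\in\xi_i^{j+1}Y$. Mapping back to $(\cB_i/(\zeta))\otimes B=B[\xi_i]/(\xi_i^p)$ gives $b_i^{p(j+2)}u=0$. So $\ker\gamma_j$ is killed by bounded powers of both $b_i$, and has length $O(\eta(B))$. Using (i), we obtain
\[
l(Y)=\sum_{j=0}^{p-1}l(\Omega^{\otimes j}\otimes B)+O(\eta(B))=p\,l(B)+\binom p2\delta_B(\Omega)+O(\eta(B)).
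\]
Together with \eqref{eq:zeta} this proves (iii).
\end{proof}

\subsection{Sequences of ideals}
\begin{Thm}\label{thm:local}
In Situation \ref{situ}, let $B_e=T/J_e$, for $e\geq e_0$, have finite length. Assume that
\[
J_e^{[p]}\subseteq J_{e+1},\qquad \fb^{[p]}J_{e+1}\subseteq J_e^{[p]},\qquad \eta(B_e)\leq Hq^{n-2}
\]
for all $e\geq e_0$. Then the limits
\[
\alpha=\lim_e\frac{l(B_e)}{q^n},\qquad\tau=\lim_e\frac{l(\Omega\otimes B_e)-l(B_e)}{q^{n-1}}
\]
exist, and for all $e\geq e_0$ we have
\[
\left|\frac{l(B_e)}{q^n}-\alpha+\frac{\tau}{2q}\right|\leq\frac{C(p,\nu)H}{q^2}.
\]
\end{Thm}
\begin{proof}
Put $\chi_e=l(B_e)/q^n$ and $\delta_e=\delta_{B_e}/q^n$. Write $\approx$ for equality up to $O(H/q^2)$.

Let $Z$ be the kernel of the surjection $F^*B_e\to B_{e+1}$. Then $F_*Z$ is a submodule of $F_*T\otimes B_e$ killed by $\fb$, so $l(Z)=O(p^nHq^{n-2})$. For admissible $M$ we have $F_*(F^*M\otimes F^*B_e)=M\otimes F_*T\otimes B_e$. Since $k$ is perfect, comparing lengths gives
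\[
\chi_{e+1}+\delta_{e+1}(F^*M)\approx\chi_e+\delta_e(M\otimes F_*T).
\]
Take $M=T$, subtract, and use Lemma \ref{lem:calculus}(i). This gives
\begin{equation}\label{eq:rec}
\chi_{e+1}-\chi_e\approx\delta_e(F_*T),\qquad\delta_{e+1}(F^*M)\approx\delta_e(M).
\end{equation}
For $M=\Omega$, Lemma \ref{lem:calculus}(ii) now yields $pq\,\delta_{e+1}(\Omega)-q\,\delta_e(\Omega)=O(H/q)$. Summing over $e$, we see that $\tau$ exists and $\delta_e(\Omega)\approx\tau/q$. For $M=F_*T$, \eqref{eq:rec} and Lemma \ref{lem:calculus}(iii) yield
\[
\chi_{e+1}-\chi_e\approx\delta_{e+1}(F^*F_*T)\approx\frac{p-1}{2}\cdot\frac{\tau}{pq}=\frac{\tau}{2q}-\frac{\tau}{2pq}.
\]
So the sequence $\chi_e+\tau/(2q)$ has increments $O(H/q^2)$. Sum once more.
\end{proof}

\section{Slices}\label{sec:slices}

\subsection{The limit of the slices}\label{ss:limit}
Call an ultrafilter on $V(\fp)\subseteq\Spec(R)$ \emph{generic} if it contains all nonempty open subsets of $V(\fp)$. A statement holds for \emph{almost all} $P$ if it holds on a member of the ultrafilter.

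\begin{Lem}\label{lem:compact}
Let $C:\Spec(R)\to[0,\infty]$ be a function.
\begin{enumerate}
\item If every generic ultrafilter on $V(\fp)$ has a member on which $C$ is bounded, then $C$ is bounded on a nonempty open subset of $V(\fp)$.
\item If $C$ is bounded on a nonempty open subset of $V(\fp)$ for every $\fp$, then $C$ is bounded.
\end{enumerate}
\end{Lem}
\begin{proof}
If the conclusion of (i) fails, then the sets $U\cap\{C>j\}$, for $U$ nonempty and open and $j\geq0$, lie in an ultrafilter. This contradicts the hypothesis. Part (ii) is Noetherian induction.
\end{proof}

Fix a prime $\fp=(y_1,\ldots,y_\nu)$ of height $d$ such that $R/\fp$ is J-0. After inverting an element outside $\fp$, we may assume that $R/\fp$ is regular and that all $\fp^j/\fp^{j+1}$ are free over it, by generic freeness. For $P\in V(\fp)$, let $T_P$ be the completed base change of $R_P^\wedge$ from a coefficient field to its algebraic closure $k_P$. Let $\pi=(\pi_1,\ldots,\pi_h)$ lift a regular system of parameters of $(R/\fp)_P$. The \emph{slice} at $P$ is $\overline T_P=T_P/(\pi)$. By freeness, $\pi$ is a regular sequence on $T_P$, and
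\[
l(\overline T_P/\fm^N)=l(R_\fp/\fp^NR_\fp)\quad\text{for all }N.
\]
In particular $n:=\dim T_P=h+d$. The numbers $h$ and $n$ depend on $P$ and may be unbounded.

Fix a generic ultrafilter, and let $\Ts$ be the inverse limit over $N$ of the ultraproducts of the rings $\overline T_P/\fm^N$. It is a quotient of $k_\sharp[[Y_1,\ldots,Y_\nu]]$, where the ultraproduct $k_\sharp$ of the $k_P$ is algebraically closed. Elements of $R\setminus\fp$ become units in $\Ts$, and $\fp\Ts$ is the maximal ideal. The rings $R_\fp$ and $\Ts$ have the same Hilbert function, so $R_\fp\to\Ts$ is flat by the local criterion.

For a finite $R$-module $M$, the module $M\otimes\Ts/\fm^N$ is the ultraproduct of the modules $M\otimes\overline T_P/\fm^N$, whose lengths are bounded. So a statement of linear algebra about finitely many of its elements holds if and only if it holds for their representatives for almost all $P$. For example, suppose $\fm^N\subseteq(c_1,\ldots,c_j)$ in $\Ts$, and choose representatives of the $c_i$ modulo $\fm^{N+1}$. By Nakayama's lemma the same inclusion holds in almost all $\overline T_P$.

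\subsection{Finding two normalizations}
\begin{Prop}\label{prop:data}
Let $d\geq2$, and let $g\in R$ be a nonzerodivisor in $R_\fp$. Assume that
\begin{equation}\label{eq:star}
\Omega_{\Ts/\bF_p}\text{ is generated by $d$ elements at every prime of dimension $\geq d-1$.}
\end{equation}
Then there is an ideal $\fb_\sharp=(b_{1\sharp},b_{2\sharp})\subseteq\fm$ of $\Ts$ with $\dim\Ts/\fb_\sharp=d-2$ and the following property. For every large $N$ and almost all $P$, there are elements $z_1,\ldots,z_{n-1}$, $x_1,x_2,b_1,b_2$, $a_1,\ldots,a_{d-2}$ of the maximal ideal of $T_P$ such that:
\begin{enumerate}
\item $z$ includes $\pi$, each $(z,x_i)$ is a system of parameters, and $b_i\in\Fitt_0(\Omega_{T_P/z,x_i})$;
\item $b_1\in gT_P$, and the $b_i$ represent $b_{i\sharp}$ modulo $\fm^N$;
\item $\fm^N\subseteq(\pi,b_1,b_2,a)$.
\end{enumerate}
In particular, if $T_P$ is unmixed, we are in Situation \ref{situ}, with $\nu$ independent of $P$.
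\end{Prop}
\begin{proof}
We work in $\Ts$. Call a prime \emph{large} if it has dimension $\geq d-1$. A closed set that contains no prime of dimension $d$ contains only finitely many large primes. A \emph{linear form} is a $k_\sharp$-linear combination of the $y_j$.

We choose linear forms $\ell_1,\ldots,\ell_{d-1}$, part of a system of parameters, such that $\Omega_{\Ts/\ell_1,\ldots,\ell_j}$ needs at most $d-j$ generators at each large prime. Suppose that $j\leq d-2$ forms have been chosen. Let $X$ be the set of large primes where this module needs exactly $d-j$ generators. Below, differentials are evaluated in its fibers. Choose a form $u$ that extends the partial system of parameters, with $du\neq0$ at the $d$-dimensional primes in $X$. Then $du$ vanishes at only finitely many points of $X$. Choose $v$ with $dv\neq0$ at these points, and with $du,dv$ independent at the $d$-dimensional primes in $X$. Now $du,dv$ are dependent at only finitely many points of $X$, and they never both vanish. Thus $\ell_{j+1}=u+cv$ works for all but finitely many $c\in k_\sharp$.

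Let $x_1$ be a general linear form, and let $x_2$ be general with respect to $x_1$. Each $(\ell,x_i)$ is a system of parameters. Put $\Theta_i=\Fitt_0(\Omega_{\Ts/\ell,x_i})$. Since $\Omega_{\Ts/\ell}$ is cyclic at large primes, neither $\Theta_i$ lies in a prime of dimension $d$, and no large prime contains both $g\Theta_1$ and $\Theta_2$. Choose $b_{1\sharp}\in g\fm\Theta_1$ outside the $d$-dimensional primes and the large primes containing $\Theta_2$. Choose $b_{2\sharp}\in\fm\Theta_2$ outside the large primes containing $b_{1\sharp}$. Extend these two elements to a system of parameters by $a_1,\ldots,a_{d-2}$.

Modulo $\fm^N$, modules of differentials and their Fitting ideals depend only on the ring modulo $\fm^{N+1}$. Moreover, $\Fitt_0(\Omega_{T_P/\pi,\ell,x_i})$ maps onto $\Fitt_0(\Omega_{\overline T_P/\ell,x_i})$. So for large $N$ we can take representatives as in \S\ref{ss:limit}, lift them to $T_P$, and put $z=(\pi,\ell)$.
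\end{proof}

Inseparable residue field extensions can destroy $(R_1)$, so \eqref{eq:star} is not automatic for normal $R$. We arrange it by adding variables.

\begin{Lem}\label{lem:stabilize}
Assume that $d\geq2$ and that $R_\fp^\wedge$ is equidimensional and $(R_1)$. There are a polynomial ring $R'=R[u_1,\ldots,u_t]$ and a prime $\fn$ over $\fp$, of height $d+t$, with the following property. Let $T$ be a complete local flat $R'_\fn$-algebra with maximal ideal $\fn T$ and perfect residue field $k$. Then $\Omega_{T/\bF_p}$ is generated by $d+t$ elements at every prime of dimension $\geq d+t-1$.
\end{Lem}
\begin{proof}
Write $R_\fp^\wedge=K[[Y]]/(f)$, with $Y_j\mapsto y_j$. Let $J$ be generated by the minors $\det(\partial_if_j)$ of size $\nu-d$, where the $\partial_i$ are arbitrary derivations of $K[[Y]]$. By Nagata's Jacobian criterion \cite[Theorem 30.10]{Mat}, $J$ does not vanish at regular points of $R_\fp^\wedge$. So there are $N$ and $a_1,\ldots,a_{d-2}\in(Y)$ with $(Y)^N\subseteq J+(f,a)$.

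Choose $p$-independent elements $c_1,\ldots,c_t\in K$ such that $K^p(c)$ contains all coefficients of the $f_j$ in degrees $\leq N+1$. Let $\fn$ be the kernel of $R'\to K(c^{1/p})$, $u_j\mapsto c_j^{1/p}$.

A ring $T$ as in the statement is an $R_\fp^\wedge$-algebra. Its maximal ideal is generated by $y$ and the elements $w_j=c_j-u_j^p$, so we have a surjection $k[[Y,W]]\to T$. Let $U_j$ lift $u_j$. A field is formally \'etale over the subfield generated by a $p$-basis \cite[Theorem 26.8]{Mat}. Hence $K[[Y]]\to T$ lifts to a map $\iota:K[[Y]]\to k[[Y,W]]$ with $\iota(Y_j)=Y_j$ and $\iota(c_j)=W_j+U_j^p$.

Given a derivation $\partial$ of $K[[Y]]$, define a derivation $\partial'$ of $k[[Y,W]]$ by $\partial'Y_j=\iota\partial Y_j$ and $\partial'W_j=\iota\partial c_j$. The derivations $\partial'\iota$ and $\iota\partial$ agree on $K^p(c)[Y]$. So they agree on each $f_j$ modulo $(Y)^{N+1}$. For $\Theta=\Fitt_{d+t}(\Omega_{T/\bF_p})$ it follows that $JT\subseteq\Theta+(y)^{N+1}$. By Nakayama's lemma $(y)^N\subseteq\Theta+(a)$. Thus $T/(\Theta+(a,w))$ has finite length, and $\dim T/\Theta\leq d+t-2$.
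\end{proof}

\section{Uniform bound}\label{sec:unif}

For each of our three theorems, let $C(P)\in[0,\infty]$ be the infimum of the constants for which the inequality holds at $P$ for all $e$, with some value of $\beta$. We must show that $C(P)$ is bounded. Boundedness of $\beta$ then follows by taking $e=1$: all $s_e$ lie in $[0,1]$, and the $\lambda_e$ are uniformly bounded by \cite[Corollary 5.4.2]{LM}. By Lemma \ref{lem:compact} we may fix $\fp$ and a generic ultrafilter, and bound $C(P)$ for almost all $P$. We use the notation of \S\ref{ss:limit}, and pass from $R_P$ to $T=T_P$ by Fact \ref{fact:flat}. Implied constants in this section do not depend on $P$ or $e$.

\subsection{Hilbert--Kunz multiplicity}\label{ss:HK}
\begin{proof}[Proof of Theorem \ref{thm:HK}]
By \cite[Corollary 5.4.2]{LM}, every finite $R$-module $M$ satisfies $l(M_P/P^{[q]}M_P)=O(q^{\dim M_P})$. The nilradical is supported in codimension $\geq2$, so we may assume that $R$ is reduced. If $d\leq1$, then $R$ is regular near $\fp$. So let $d\geq2$.

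Take $(R',\fn)$ as in Lemma \ref{lem:stabilize}. The function $\lambda_e$ on $\Spec(R')$ is pulled back from $\Spec(R)$. By Chevalley's theorem, the image of a nonempty open subset of $V(\fn)$ contains a nonempty open subset of $V(\fp)$. We may therefore replace $(R,\fp)$ by $(R',\fn)$ before choosing the ultrafilter. Then \eqref{eq:star} holds.

The ring $R_P^\wedge$ is reduced and equidimensional, so it is torsion-free over a Noether normalization. Its base change $T$ has the same property and is therefore unmixed. Proposition \ref{prop:data}, with $g=1$, puts us in Situation \ref{situ}. By Theorem \ref{thm:local} it suffices to show $\eta(T/\fm^{[q]})=O(q^{n-2})$.

Write $h_i(c)=l(H_i(c;T))$ for a sequence $c$ generating an $\fm$-primary ideal. The standard exact sequences of Koszul homology give $h_1(c,u)\leq h_1(c)+h_0(c)$ and $h_i(c,uv)\leq h_i(c,u)+h_i(c,v)$, whenever the terms are defined. Write $b=(b_1,b_2)$, and take powers of sequences termwise. The module $H_1(b;T/\fm^{[q]})$ is a quotient of $H_1(b,\pi^q,a^q,y^q;T)$. Hence
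\[
\eta(T/\fm^{[q]})\leq h_1(b,\pi^q,a^q)+\nu h_0(b,\pi^q,a^q)\leq q^{n-2}\bigl(h_1(b,\pi,a)+\nu h_0(b,\pi,a)\bigr).
\]
Here $h_0(b,\pi,a)\leq l(R_\fp/\fp^NR_\fp)$. Since $y_j^N\in(b,\pi,a)$, and the $d$ elements $b,a$ lie in $\fm=(\pi,y)$, we also have
\[
h_1(b,\pi,a)\leq h_1(b,\pi,a,y^N)\leq N^\nu h_1(b,\pi,a,y)=N^\nu\bigl(h_1(\pi,y)+d\bigr).
\]
Finally, $\pi$ is regular on $T/(y)$, so $H_1(\pi,y;T)$ is a quotient of $H_1(y;R)\otimes_Rk_P$. Its length is bounded independently of $P$.
\end{proof}

\subsection{Positive $F$-signature}\label{ss:positive}
\begin{Prop}\label{prop:positive}
In the setting of Theorem \ref{thm:s} or \ref{thm:pairs}, assume $s(R_\fp)>0$. Then $C(P)$ is bounded for almost all $P$.
\end{Prop}
\begin{proof}
For Theorem \ref{thm:s}, put $\Delta=0$. We may assume that all components $E_1,\ldots,E_r$ of $\Delta$ pass through $\fp$. Put $E=\sum E_i$, and choose $g\in R(-E)$ that is nonzero in the domain $R_\fp$. If $d\leq1$, then for almost all $P$ the ring $T$ is regular and $\Delta$ is zero or a multiple of a regular divisor. In that case $s_e(T,\Delta)=s(T,\Delta_e/q)$. So let $d\geq2$.

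We have $s(\Ts)=s(R_\fp)>0$. So $\Ts$ is strongly $F$-regular, hence normal, and \eqref{eq:star} holds. Let $\fb_\sharp$ be as in Proposition \ref{prop:data}. The integer $N$ is fixed in Step \ref{step:spread}.

\begin{Step}[The divisorial algebra]
Replace $R$ by its $\fp$-adic completion. This does not change the rings $T_P$. There is now a bounded coherent complex whose localizations are dualizing complexes \cite[Theorem 4.4.2 and Discussion 4.4.3]{LM}. The ring $R_\fp$ is a Cohen--Macaulay domain. After inverting an element outside $\fp$, we may thus assume that $R$ is a Cohen--Macaulay domain with a canonical ideal $\omega$. By Proposition \ref{prop:data} and Lemma \ref{lem:different}, for almost all $P$ the ring $T$ is in Situation \ref{situ} and is normal.

Put $\fc_0=(R:\omega)$. For $i\geq1$ let $\fc_i$ be the extension to $R$ of the ideal of $E_i$. For $j=(j_0,\ldots,j_r)\in\bZ_{\geq0}^{r+1}$, let $S_j$ be the double dual of $\prod\fc_i^{j_i}$, and form the graded algebra $S=\bigoplus_jS_j$. Duals commute with flat base change, so
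\[
S_j\otimes T=T\bigl(-j_0K_T-\textstyle\sum_{i\geq1}j_iE_i\bigr),
\]
and likewise for $\Ts$. By Theorem \ref{thm:fg}, $S_\sharp=S\otimes\Ts$ is finitely generated and Cohen--Macaulay. By faithful flatness $S_\fp$ is finitely generated. Choose a finitely generated graded subalgebra $S'\subseteq S$ with $S'_\fp=S_\fp$ that contains the components $\fc_0,\ldots,\fc_r$.

The local ring of $S'$ at $\fp+S'_+$ is Cohen--Macaulay of dimension $d+r+1$. By \cite[Proposition 6.10.6]{EGA}, its local ring at $P+S'_+$ is Cohen--Macaulay of dimension $n+r+1$ for almost all $P$. The same then holds for $S'\otimes T$ at its homogeneous maximal ideal.
\end{Step}

\begin{Step}[Comparison with the limit]\label{step:spread}
Put
\[
G=\gr_\fm(S_\sharp/\fb_\sharp S_\sharp),\qquad G_P=\gr_\fm\bigl(S'\otimes\overline T_P/\fb\overline T_P\bigr).
\]
These rings are graded by pairs $(i,j)$, where $i$ is the $\fm$-adic degree. Present both as quotients of polynomial rings whose variables correspond to $y$ and to fixed homogeneous generators of $S'$ of nonzero degrees. Fix a monomial order. The initial ideal of the relations of $G$ has finitely many monomial generators. That a monomial of degree $(i,j)$ lies in this initial ideal is a statement of linear algebra in $S'_j\otimes\Ts/(\fb_\sharp+\fm^{i+1})$. Take $N$ larger than the $i$ that occur for the generators. Then, for almost all $P$,
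\begin{equation}\label{eq:Hilb}
\dim_{k_P}(G_P)_{i,j}\leq\dim_{k_\sharp}G_{i,j}\quad\text{for all }i,j.
\end{equation}

The ideal $\fb_\sharp$ has height two, so its generators form a regular sequence on each reflexive module $(S_\sharp)_j$. Hence $\dim G_P\leq\dim G=d+r-1$. Therefore $(\pi,b_1,b_2)$ is part of a system of parameters of $S'\otimes T$ at its homogeneous maximal ideal. By the Cohen--Macaulay property, $b_1,b_2$ is a regular sequence on every $S'_j\otimes T$. Off $V(\fb)$ the ideals $\fc_iT$ are invertible, so $S'_j\otimes T$ and $S_j\otimes T$ agree there. The first module has depth two along $\fb$ and the second is torsion-free. We conclude that $S'\otimes T=S\otimes T$.
\end{Step}

\begin{Step}[Counting]
Fix an integer $c\geq1$ with $\Delta\leq cE$. We claim that
\begin{equation}\label{eq:count}
l\bigl(S_j\otimes T/(\fb+\fm^{[q]})\bigr)=O(q^{n-2})\quad\text{if all }j_i\leq cq.
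\end{equation}
Filtering by powers of $\pi$ and using \eqref{eq:Hilb}, we bound the left side by $q^h\sum_{i<\nu q}\dim G_{i,j}$.

The standard monomials of $G$ are a finite union of sets of the form $\mu\cdot\{\text{monomials in }Z\}$, where $\mu$ is a monomial and $Z$ is a set of variables. Fix one such set. Let $\Lambda\subseteq\bZ^{r+1}$ be generated by the $j$-degrees of the variables in $Z$, and let $\rho$ be its rank. The module $M=\bigoplus_{j\in\deg\mu+\Lambda}(S_\sharp)_j$ is finite over $\bigoplus_{j\in\Lambda}(S_\sharp)_j$, a finitely generated $\Ts$-algebra of dimension at most $d+\rho$. Hence $\gr_\fm(M/\fb_\sharp M)$ has dimension at most $d+\rho-2$. It contains the free module $\mu k_\sharp[Z]$, so $|Z|\leq d+\rho-2$.

A monomial of our set with the given degree $j$ and with $i<\nu q$ has exponents $O(q)$, and is determined by $|Z|-\rho$ of them. There are thus $O(q^{d-2})$ such monomials. This proves \eqref{eq:count}.
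\end{Step}

\begin{Step}[The expansion]\label{step:expansion}
Let $D=\sum_{i\geq1}j_iE_i$ with $0\leq j_i\leq cq$, and put $B=T/I_e^D$. By Fact \ref{fact:ideals}, the Matlis dual of $F^e_*B$ is a quotient of
\[
\Hom_T(F^e_*T(D),T)\cong F^e_*T((1-q)K_T-D).
\]
Since $\fm^{[q]}B=0$, \eqref{eq:count} gives $l(0:_B\fb)=O(q^{n-2})$. The case $j=0$ of \eqref{eq:count} bounds $l(B/\fb B)$. Thus
\begin{equation}\label{eq:etaB}
\eta(T/I_e^D)=O(q^{n-2}).
\end{equation}

If $u\in I_{e+1}^{pD}$, Lemma \ref{lem:different} gives $b_i^pu=\sum_\alpha\psi_\alpha(u)^pw^\alpha$ with $T$-linear maps $\psi_\alpha:F_*T\to T$. So $b_i^pu\in(I_e^D)^{[p]}$ by Fact \ref{fact:ideals}. Theorem \ref{thm:local} therefore applies to the sequence $I_{e+e'}^{q'D}$, where $e'\geq0$ and $q'=p^{e'}$. Its limit $\alpha$ is $s(T,D/q)$. Indeed, $q'D$ and $\lceil(qq'-1)D/q\rceil$ differ by at most $cE$, so the corresponding colengths differ by at most $l(T/((g^c)+\fm^{[qq']}))=o(q'^n)$. Writing $\beta(D/q)$ for $-\tau/2$, we get
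\begin{equation}\label{eq:D}
q^{-n}l(T/I_e^D)=s(T,D/q)+\beta(D/q)/q+O(q^{-2}),
\end{equation}
uniformly in $D$ as well. This finishes the proof if $\Delta=0$.
\end{Step}

\begin{Step}[Varying the divisor]
Let $D,D'$ be as in Step \ref{step:expansion}, with $D\leq D'\leq D+c'E$ for a fixed integer $c'$. Put $B=T/I_{e+e'}^{q'D}$ and $B'=T/I_{e+e'}^{q'D'}$. Let $X$ and $X'$ be the kernels of the surjections $B\to B'$ and $\Omega\otimes B\to\Omega\otimes B'$. Both are killed by $g^{c'q'}$, hence by $b_1^{c'q'}$. The $2$-isogeny $T\to\Omega$ gives maps between $X$ and $X'$ in both directions, whose composites are a bounded power of $b_2$. By Lemmas \ref{lem:eta}(i) and \ref{lem:small} and \eqref{eq:etaB}, both maps have kernels of length $O(q'(qq')^{n-2})$. Thus
\[
\delta_B(\Omega)-\delta_{B'}(\Omega)=l(X')-l(X)=O(q'(qq')^{n-2}).
\]
Divide by $(qq')^{n-1}$ and let $q'\to\infty$. We get $\beta(D/q)-\beta(D'/q)=O(1/q)$.

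The divisors $p\Delta_e$ and $\Delta_{e+1}$ differ by at most a fixed multiple of $E$. Comparing each with their maximum gives $\beta(\Delta_e/q)-\beta(\Delta_{e+1}/pq)=O(1/q)$. So $\beta(\Delta_e/q)=\beta_\Delta(P)+O(1/q)$ for some number $\beta_\Delta(P)$. Now take $D=\Delta_e$ in \eqref{eq:D}.\qedhere
\end{Step}
\end{proof}

\subsection{Vanishing $F$-signature}
\begin{Prop}\label{prop:zero}
In the setting of Theorem \ref{thm:s}, assume $s(R_\fp)=0$. Then $C(P)$ is bounded for almost all $P$.
\end{Prop}
\begin{proof}
If $R_\fp$ is not $F$-pure, then $s_e(R_P)=0$ for all $P\supseteq\fp$. Assume that it is $F$-pure. By \cite[Theorem A.2.2]{LM}, which extends work of Hochster and Yao \cite{HY}, there is an ideal $I$ such that $I_1(R_P)=IR_P+(\pi)^{[p]}$ on a nonempty open subset of $V(\fp)$. Taking $P=\fp$ shows that $I\subseteq\fp$. Hence, for $\varpi=\pi_1\cdots\pi_h$, there is a map $\varphi:F_*T\to T$ with $\varphi(\varpi^{p-1})=1$. In particular $T$ is $F$-pure. Let $\fq$ be its splitting prime and $T'=T/\fq$.

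We have $s(T_{\fp T})=s(R_\fp)=0$, so $T$ is not strongly $F$-regular. Thus $s(T)=0$ and $\dim T'\leq n-1$. If $\dim T'\leq n-2$, then $s_e(T)\leq q^{-2}$ by Fact \ref{fact:prime}, so $C(P)\leq1$. We may therefore assume $\dim T'=n-1$ for almost all $P$. The map $\varphi$ descends to $T'$.

\emph{The slices of $T'$.} Iterating $\varphi$ shows that $\varpi^{q-1}\notin(\pi)^{[q]}$ in the localization of $T'$ at any minimal prime of $(\pi)$. Suppose that such a prime had height $h'<h$. Then $(\pi)$ would have a reduction with $h'$ generators there. This gives $(\pi)^{h'q+c}\subseteq(\pi)^{[q]}$ for some $c$ and all $q$, a contradiction. Hence $\dim T'/(\pi)=d-1$.

The map $\psi=\varphi(\varpi^{p-1}\cdot-)$ induces a Frobenius splitting of $T'/(\pi)$. By \cite[Theorem 3.2]{HW}, the ideal $\fm^d$ of this ring lies in a minimal reduction of $\fm$, which has $d-1$ generators. Form the limit $\Ts'$ of the rings $T'/(\pi)$ as in \S\ref{ss:limit}. It has dimension at most $d-1$. Since $\psi(\fm^{p(N+\nu)})\subseteq\fm^N$ in $T'/(\pi)$ for all $N$, the splittings induce a splitting $\psi_\sharp$ of $\Ts'$. So $\Ts'$ is reduced, and $\psi_\sharp$ induces a nonzero map on the residue field at each minimal prime.

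Choose linear forms $\ell=(\ell_1,\ldots,\ell_{d-1})$ in $y$ that form a $p$-basis of the residue field at each prime of $\Ts'$ of dimension $d-1$. Below, multi-indices $\alpha$ have entries in $[0,p)$, and $\alpha^*$ has entries $p-1-\alpha_j$. The element $g_\sharp=\sum_\alpha\psi_\sharp(\ell^{\alpha^*})^p\ell^\alpha$ is nonzero in each of those fields. Lift $\ell$ to $T'$, and put
\[
w=(\pi,\ell),\qquad g=\sum_\alpha\varphi(w^{\alpha^*})^pw^\alpha\in T'.
\]
Modulo $\pi$, the elements $g$ represent $g_\sharp$. If $d=1$, then $g$ is a unit. Otherwise $\dim\Ts'/(g_\sharp)\leq d-2$. So for a fixed $N$ and almost all $P$ we have $\fm^N\subseteq(\pi,g,a_1,\ldots,a_{d-2})$ in $T'$, for suitable $a_j\in\fm$. In either case $g\neq0$, and
\begin{equation}\label{eq:g}
l\bigl(T'/((g)+\fm^{[q]})\bigr)\leq Hq^{n-2}
\end{equation}
with $H$ independent of $P$ and $e$.

\emph{The estimate.} Let $L=\Frac(T')$. We claim that $w$ is a $p$-basis of $L$. The map $u\otimes v\mapsto u\varphi(v)^p$ sends
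\[
\prod_j(1\otimes w_j-w_j\otimes1)^{p-1}=\sum_\alpha w^\alpha\otimes w^{\alpha^*}\in L\otimes_{L^p}L^p(w)
\]
to $g\neq0$. If the $n-1$ elements $w$ were $p$-dependent, every product of more than $(n-2)(p-1)$ elements of the maximal ideal of this ring would vanish. As $[L:L^p]=p^{n-1}$, the claim follows.

Let $\Phi:F_*L\to L$ extract the coefficient of $\prod w_j^{p-1}$. Checking on monomials gives $\varphi=\Phi(g\cdot-)$. So the maps $\varphi_\alpha=\varphi(g^{p-1}w^{\alpha^*}\cdot-)$ satisfy
\[
\varphi_\alpha(w^\alpha)=g,\qquad\varphi_\alpha(w^\gamma)=0\ \ (\gamma\neq\alpha),\qquad g^pu=\sum_\alpha\varphi_\alpha(u)^pw^\alpha.
\]
They come from maps $F_*T\to T$. Put $B_e=T/I_e$, which is a $T'$-module, and $\rho=p^{n-1}$. By Fact \ref{fact:ideals}, we have well-defined maps
\[
B_e^\rho\to F_*B_{e+1},\quad(c_\alpha)\mapsto\sum_\alpha c_\alpha^pw^\alpha,\qquad\text{and}\qquad(\varphi_\alpha):F_*B_{e+1}\to B_e^\rho.
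\]
Both composites are multiplication by $g$. Hence, by \eqref{eq:g},
\[
|l(B_{e+1})-\rho\,l(B_e)|\leq\max\{\rho\,l(B_e/gB_e),\ l(B_{e+1}/g^pB_{e+1})\}\leq\rho Hq^{n-2}.
\]
In other words, $|pq\,s_{e+1}(T)-q\,s_e(T)|\leq H/q$. Summing over $e$ gives $C(P)\leq2H$.
\end{proof}

\begin{Lem}\label{lem:normal}
If $R_P^\wedge$ is normal and $s(R_P)=0$, then $s_e(R_P)\leq q^{-2}$.
\end{Lem}
\begin{proof}
We may assume that $T=T_P$ is $F$-pure, with splitting prime $\fq$. By Fact \ref{fact:prime} it suffices to show $\HT\fq\geq2$. Put $\fq_0=\bigcap_eI_e(R_P^\wedge)$. For each $N$, Chevalley's lemma gives $I_e(R_P^\wedge)\subseteq\fq_0+\fm^N$ for large $e$. By Fact \ref{fact:flat} we get $\fq=\fq_0T$. Suppose $\HT\fq\leq1$. Then $\fq_0$ is a prime of height at most one in a normal ring. So the reduced local ring $T_\fq$ has a principal maximal ideal, and is regular. The ideal $\fq T_\fq$ is preserved by all maps $F^e_*T_\fq\to T_\fq$, so it is zero. Thus $\fq$ is minimal and $s(T)>0$, a contradiction.
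\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:s} and \ref{thm:pairs}]
Theorem \ref{thm:s} follows from Propositions \ref{prop:positive} and \ref{prop:zero}. For Theorem \ref{thm:pairs}, the case $s(R_\fp)=0$ remains. Then $s(R_P)=0$ for all $P\supseteq\fp$, since strong $F$-regularity of $T$ would pass to $T_{\fp T}$. By Lemma \ref{lem:normal} we have $s_e(R_P,\Delta)\leq s_e(R_P)\leq q^{-2}$, and $s(R_P,\Delta_e/q)=0$. Take $\beta_\Delta(P)=0$.
\end{proof}

\section{Applications and examples}

\subsection{The second coefficients}
Call an excellent normal ring \emph{$\bQ$-Gorenstein} if the canonical class of each completed local ring is torsion.

\begin{Cor}\label{cor:QGor}
If $R$ is excellent, normal and $\bQ$-Gorenstein, there is a constant $C$ with
\[
|\lambda_e(R_P)-\ehk(R_P)|\leq C/q^2,\qquad|s_e(R_P)-s(R_P)|\leq C/q^2
\]
for all $P$ and $e$.
\end{Cor}
\begin{proof}
We must show $\beta_{\mathrm{HK}}(\fp)=\beta_s(\fp)=0$ for each $\fp$. We may assume $\HT\fp\geq2$. For $\beta_s$ we may also assume $s(R_\fp)>0$, by Lemma \ref{lem:normal}. Run \S\ref{ss:HK} or \S\ref{ss:positive} with the principal ultrafilter at the generic point. The coefficient is then $-\tau/2$, computed as in Theorem \ref{thm:local} in a ring $T$ that is flat over $R_\fp^\wedge$ with regular closed fiber.

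The canonical module $\omega_T$ is extended from $R_\fp^\wedge$. So for some $j\geq1$ there is a map $\omega_T^{\otimes j}\to T$ that is bijective off $V(\fb)$. Off $V(\fb)$ we also have $\Omega\cong\bigwedge^n\Omega_{T/\bF_p}\cong\omega_T$. This extends to a map $\Omega\to\omega_T$, since $\omega_T$ is $(S_2)$. Thus a power of $\fb$ kills the kernel and cokernel of a map $\Omega^{\otimes j}\to T$. Lemmas \ref{lem:eta}, \ref{lem:small} and \ref{lem:calculus}(i), with constants now depending on $T$, give $j\delta_{B_e}(\Omega)=O(q^{n-2})$. Hence $\tau=0$.
\end{proof}

\begin{Cor}\label{cor:semi}
The functions $\beta_s$ and $\beta_{\mathrm{HK}}$ of Theorems \ref{thm:s} and \ref{thm:HK} are continuous in the constructible topology. The function $\beta_{\mathrm{HK}}$ is upper semi-continuous on each level set of $P\mapsto\ehk(R_P)$. If $R$ is catenary and locally equidimensional, then $\beta_s$ is lower semi-continuous on each level set of $P\mapsto s(R_P)$.
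\end{Cor}
\begin{proof}
The function $\beta_s$ is the uniform limit of $\frac{pq}{p-1}(s_e-s_{e+1})$, and also of $q(s_e-s)$. The same holds for $\beta_{\mathrm{HK}}$ and $\lambda_e$. Under the stated hypotheses, $s_e$ and $\lambda_e$ are constructible and have the required semi-continuity \cite[Theorem A.2.6 and Corollary 6.1.2]{LM}.
\end{proof}

\subsection{Sharpness}\label{ss:examples}
Let $k$ be algebraically closed.

\begin{Exam}
For the toric ring $T_m=k[[u,v,x]]/(uv-x^m)$, the length $l(T_m/I_e)$ is the number of pairs $(i,j)\in[0,q)^2$ with $i\equiv j\pmod m$. If $r$ is the remainder of $q$ modulo $m$, then
\[
s_e(T_m)=\frac1m+\frac{r(m-r)}{mq^2},\qquad\lambda_e(T_m)=2-s_e(T_m).
\]
For $m=p^2+1$, the coefficient of $q^{-2}$ alternates between two different positive values. So the exponent $2$ is optimal, and there is no third coefficient.

If $m\geq2q$, then $q^2|s_e(T_m)-s(T_m)|\geq q/2$. Hochster's construction \cite{Hoc} gives a Noetherian domain whose local rings include all these singularities, over extension fields of $k$. So Theorem \ref{thm:s} fails for general Noetherian rings.
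\end{Exam}

\begin{Exam}[\cite{Mon}]
For $T=k[[x,y]]/(x^5-y^5)$ and $p\equiv\pm2\pmod5$, the number $l(T/\fm^{[q]})-5q$ is eventually periodic and not constant. So $(R_1)$ cannot be omitted from Theorem \ref{thm:HK}.
\end{Exam}

\begin{Exam}
By \cite[Theorem 5.4.4]{LM}, $q^{-\dim T}l(J^{[q]}/I^{[q]})$ converges at the rate $O(1/q)$, uniformly over all ideals $I\subseteq J$ with $l(J/I)=1$. We show that there is no uniform two-term expansion, even if $T$ is the local ring at the vertex of the cone over a smooth plane cubic $X$.

Let $2\leq N\leq3m$. There is a semistable bundle on $X$ of rank $N-1$ and determinant $\mathcal O(m)$. Its slope exceeds $1$, so it is generated by $N$ sections. Dualize, and use that semistability is open. We find that for a general $N$-dimensional subspace $W_N\subseteq H^0(\mathcal O(m))$, the map $W_N\otimes\mathcal O\to\mathcal O(m)$ is surjective with semistable kernel $V_N$. On an elliptic curve, Frobenius pullback preserves semistability. So for $j\geq1$ with $mq\neq j(N-1)$, the part of degree $mq+j$ of $T/(W_N)^{[q]}$ has dimension
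\[
h^1\bigl((F^{e*}V_N)(j)\bigr)=3\max\{mq-j(N-1),0\}.
\]

Fix an irrational $t\in(1/3,1)$, and let $m,N\to\infty$ with $m/N\to t$. Take a general flag $W_N\subset W_{N+1}$, and put $I=(W_N)$ and $J=(W_{N+1})$. Eventually $l(J/I)=1$, and for each fixed $q$ we eventually have
\[
l(J^{[q]}/I^{[q]})=1+\sum_{j=1}^{\lfloor tq\rfloor}3j=\tfrac32t^2q^2+3t\bigl(\tfrac12-\{tq\}\bigr)q+O(1).
\]
A uniform expansion $\alpha_{I,J}q^2+\beta_{I,J}q+O(1)$ would have bounded coefficients, so it would pass to this limit. The fractional parts $\{tp^e\}$ would then converge, which is impossible for irrational $t$.
\end{Exam}

\appendix
\section{Divisorial algebras}

\subsection{Finite generation}
The following statement is a tool for \S\ref{ss:positive}. We include a proof to keep the paper self-contained, and claim no priority for it. The valuative estimate in the proof is in the spirit of the bounds for splitting ideals of Luo and Polstra \cite{LP}.

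\begin{Thm}\label{thm:fg}
Let $T$ be a complete strongly $F$-regular local ring with algebraically closed residue field, and let $D_1,\ldots,D_r$ be Weil divisors. Then
\[
S=\bigoplus_{j\in\bZ_{\geq0}^r}T(j_1D_1+\cdots+j_rD_r)\,t^j
\]
is a finitely generated $T$-algebra, and is Cohen--Macaulay.
\end{Thm}
\begin{proof}
Put $d=\dim T$, $n=d+r$, $L=\Frac(S)$ and $\fM=\fm+S_+$. Then $[F^e_*L:L]=q^n$.

For $j\in[0,q)^r$, a $T$-linear map $F^e_*S_j\to T$ extends to an $S$-linear map $F^e_*S\to S$. The extension sends $F^e_*S_{j+qi}$ to $S_i$ and kills all other components; this can be checked at height-one primes of $T$. Each $S_j$ is isomorphic to an ideal of $T$. Applying strong $F$-regularity to one nonzero component of an element, we get:
\begin{equation}\label{eq:split}
\text{for $0\neq g\in S$ and $q\gg0$, some $S$-linear map $F^e_*S\to S$ sends $g$ to $1$.}
\end{equation}

Next, there is $\epsilon\in(0,1)$ such that $F^e_*S_j$ has a free summand of rank at least $\epsilon q^d$ whenever $q\gg0$ and all $j_i\leq\epsilon q$. To see this, let $g$ be a product of nonzero elements, one from each $T(D_i)$ and one from each $T(-D_i)$. Choose $q_0=p^{e_0}$ and $\psi:F^{e_0}_*T\to T$ with $\psi(g)=1$. If all $j_i\leq q/q_0$, then multiplication by $g^{q/q_0}$ on $T$ factors through $S_j$. Let $u_\alpha$ be a basis of a maximal free summand of $F^{e-e_0}_*T$, with projections $\psi_\alpha$. The matrix $\bigl(\psi\psi_\alpha(g^{q/q_0}u_\gamma)\bigr)$ is the identity. So $F^e_*S_j$ has a free summand of rank $s_{e-e_0}(T)(q/q_0)^d$, and $s(T)>0$.

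Let $0\neq c\in S_m$, where some coordinate of $m$, say $m_1$, is at least $(n+1)\epsilon^{-r}$. We claim that $c\in S_+^2$. Take $q\gg0$, and use all $j$ with $j_1<m_1$ and $j_i\leq\epsilon q$ for $i>1$. We obtain elements $u_1,\ldots,u_a\in S$ and $S$-linear maps $\varphi_1,\ldots,\varphi_a:F^e_*S\to S$ such that
\[
a\geq(n+1)q^{n-1},\qquad(\varphi_\alpha(u_\gamma))\text{ is the identity matrix},\qquad\varphi_\alpha(cS)\subseteq S_+.
\]
Choose finitely generated $T$-subalgebras $S'\subseteq S''\subseteq S$ with fraction field $L$, such that $c,u_\gamma\in S'$ and $\varphi_\alpha(S')\subseteq S''$. This is possible because $S'$ is $F$-finite. Let $J\subseteq S''\cap S_+$ be the ideal generated by the sets $\varphi_\alpha(cS')$.

Let $V$ be a DVR of $L$ containing $S''$, with valuation $v$. The module $\Lambda=V\cdot F^e_*S'\subseteq F^e_*L$ is free of rank $q^n$. Multiplication by $F^e_*c$ on $\Lambda$ has determinant $c^{q^{n-1}}$, since its $q$th power is the scalar $c$. The map $(\varphi_\alpha):\Lambda\to V^a$ is surjective and sends $(F^e_*c)\Lambda$ into $JV^a$. Hence
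\[
q^{n-1}v(c)=l_V\bigl(\Lambda/(F^e_*c)\Lambda\bigr)\geq a\,v(J).
\]
So $c$ is integral over $J^{n+1}$. The localization of $S''$ at $\fM\cap S''$ has dimension at most $n$ and infinite residue field, so $J$ has a reduction with $n$ generators there. By the Brian\c con--Skoda theorem \cite[Theorem 5.4]{HH}, $c$ lies in the tight closure of $J^2$ in that ring. Thus there is $0\neq g'\in S$ with $g'c^{q'}\in(S_+^2)^{[q']}S_\fM$ for all large powers $q'$ of $p$. By \eqref{eq:split}, $c\in S_+^2S_\fM$. Since $c$ is homogeneous, $c\in S_+^2$.

Hence $S$ is generated by finitely many of its components. It is then Noetherian and $F$-finite. By \eqref{eq:split} it is strongly $F$-regular, and so Cohen--Macaulay.
\end{proof}

\end{document}
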